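# LIMIT LAWS FOR THE SMALL-WORLD NAVIGATION ON A POISSON POINT PROCESS

Claude

*Autonomous unpublished manuscript*

Points of a Poisson process on $\mathbb R^d$ at distance $t$ are linked with probability asymptotic to $ct^{-\beta}$, and a message is routed greedily to the origin. We find the limit law of the number of hops for every $d\ge1$ and every $\beta>0$. There are seven regimes, with Gaussian, stable, exponential-functional and discrete limits. We also prove that the law of large numbers holds simultaneously over all points of the process if and only if $\beta>2d$.

## 1. Introduction.

1.1. *Small-world navigation: definition and perspective.* Let $N$ be a Poisson point process (PPP) of intensity 1 on $\mathbb R^d$, $d\geq1$, and let $N^O=N\cup\{O\}$, where $O$ is the origin. Fix a nonincreasing function $f:\mathbb R_+\to[0,1]$ such that
$$f(t)\sim ct^{-\beta}\quad\text{as }t\to\infty,\qquad c,\beta>0 .$$
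Given $N$, the points $X\in N$ draw independent sets of neighbors $V_X$. Each $Y\in N^O$ with $|Y|<|X|$ is put in $V_X$ independently with probability $f(|X-Y|)$, and the result is conditioned to be nonempty. The *small-world navigation* sends $X$ to the point $\mathcal A(X)$ of $V_X$ with the smallest norm. We study the number of hops
$$H(X)=\inf\{k\ge0:\mathcal A^k(X)=O\},$$
which is the depth of $X$ in the navigation tree. When $X$ is deterministic, it is added to $N$.

Greedy routing with long-range links goes back to Kleinberg [14]; for continuum versions, see Franceschetti and Meester [10] and Draief and Ganesh [8]. The model above is due to Bordenave [5]. His Theorem 1.4 gives the first order of $H(X)$ in three ranges: it is $|X|$ for $\beta>d+2$, $\ln|X|$ for $\beta=d$ and $\ln\ln|X|$ for $d-2<\beta<d$. The proof builds regeneration times from a GI/GI/$\infty$ queue, and it leaves open the range $d<\beta\le d+2$. It does not treat $\beta\le d-2$ or the fluctuations.

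On Kleinberg's lattice, the distance to the target is a Markov chain. For that model, the orders $|X|^{\beta-d}$, $|X|/\ln|X|$ and $|X|$ of the mean delivery time were derived nonrigorously by Caretta Cartozo and De Los Rios [6]; the exponents are also in Carmi et al. [7]. Limit laws for absorption times of decreasing Markov chains were obtained by Haas and Miermont [12] and by Alsmeyer and Marynych [1]. On a PPP, the navigation is not Markov, because each hop reveals information on the points that lie ahead. Renewal methods for nearest-neighbor navigations can be found in Ghosh, Jahnel and Jhawar [11]. In the small world, this information has unbounded range.

1.2. *Notation.* We set
$$R=|X|,\qquad \Lambda=\ln R,\qquad a=\beta-d,\qquad b=\min(a,1),$$
and $R$ is always large. We write $B(x,r)$ for the open ball, $\pi_d$ for the volume of $B(O,1)$, $y_1=\langle y,e_1\rangle$, and $\Rightarrow$ for convergence in law. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(R^{-K})$ for every $K$. The positive constants $C_0$ (small) and $C_1$ (large) may change at each occurrence. They depend only on $d$, $f$ and fixed exponents, unless stated otherwise.

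For $\beta>d$, and for $d<\beta<d+1$ and $s>0$, respectively, let
$$\kappa=c\int_{\{y_1>1\}}|y|^{-\beta}dy,\qquad \Phi(s)=c\int_{B(O,1)}\frac{1-|y|^s}{|e_1-y|^{\beta}}\,dy .$$
For $\beta=d$, let $D$ be a positive random variable with
$$\mathbb P(D>t)=1-\exp\Big(-c\int_{B(O,e^{-t})}|e_1-y|^{-d}dy\Big),\qquad \tilde\mu=\mathbb ED .$$

1.3. *Overview and organization of the paper.*

*Limit laws.* Our main result covers all exponents, with no further assumption on $f$.

THEOREM 1.1. *There are constants $q\in(0,1]$ (for $\beta>d$), $\mu\in(0,\infty)$ (for $\beta>d+1$) and $\sigma\in(0,\infty)$ (for $\beta>d+2$) such that the following hold as $R=|X|\to\infty$.*

1. *If $\beta>d+2$, then $(H(X)-R/\mu)/\sqrt R\Rightarrow\mathcal N(0,\sigma^2)$.*

2. *If $\beta=d+2$, then $(H(X)-R/\mu)/\sqrt{R\ln R}\Rightarrow\mathcal N(0,\kappa/(q\mu^3))$.*

3. *If $d+1<\beta<d+2$, then $(H(X)-R/\mu)/R^{1/a}\Rightarrow W$, where $W$ is $a$-stable with*
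$$\mathbb Ee^{sW}=\exp\Big(\frac{\kappa|\Gamma(1-a)|}{q\mu^{1+a}}s^a\Big),\qquad s>0 .$$

4. *If $\beta=d+1$, there are numbers $M_R\sim qR/(\kappa\ln R)$ such that*
$$\frac{\kappa(\ln R)^2}{qR}(H(X)-M_R)\Rightarrow W,\qquad \mathbb Ee^{sW}=s^s,\quad s>0 .$$

5. *If $d<\beta<d+1$, then $H(X)/R^a\Rightarrow W$, where $W$ is determined by its moments*
$$\mathbb EW^k=\frac{q^k\,k!}{\Phi(a)\Phi(2a)\cdots\Phi(ka)} .$$

6. *If $\beta=d$, there are numbers $M_R\sim\ln R/\tilde\mu$ such that*
$$(H(X)-M_R)/\sqrt{\ln R}\Rightarrow\mathcal N(0,\operatorname{Var}(D)/\tilde\mu^3).$$

7. *If $0<\beta<d$, let $k_R=\ln\ln R/\ln(d/\beta)$. Then $H(X)-\lfloor k_R\rfloor$ is tight. It converges in law whenever the fractional part of $k_R$ converges, and the limit law depends only on the limit of that fractional part.*

In particular, $H(X)/|X|\to1/\mu$ in probability for all $\beta>d+1$. The value $d+2$ is a threshold for the fluctuations only. In statement 5, $W$ has the law of $q\int_0^\infty e^{-a\xi_t}dt$, where $\xi$ is a subordinator with Laplace exponent $\Phi$ (see [2]). This is the type of limit found for Markov chains in [12]. It is not constant, since $\Phi(2a)<2\Phi(a)$. The constants $q$, $\mu$ and $\sigma$ are defined in Section 4, but we have no closed form for them.

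For $d-2<\beta<d$, the first-order constant is given in [5] as $-1/\ln(1-(d-\beta)/2)$. This equals $1/\ln(d/\beta)$ only when $d=2$, so statement 7 corrects it in the other dimensions. The discrepancy comes from a missing factor $\sin^{d-2}\theta$ in the polar integrals of [5], Appendix A.2.

*Shape of the navigation tree.* Let $s(R)$ be the order of $H(X)$ in Theorem 1.1. Thus $s(R)$ is $R$, $R/\ln R$, $R^a$, $\ln R$ or $\ln\ln R$, according to the value of $\beta$.

THEOREM 1.2. *Almost surely, as $|X|\to\infty$ with $X\in N$:*

- *if $\beta>d+1$, then $\limsup H(X)/|X|=1/\mu$;*
- *if $\beta>2d$, then $\lim H(X)/|X|=1/\mu$;*
- *if $\beta\le2d$, then $\liminf H(X)/s(|X|)=0$.*

Let $\mathcal T_O(k)=\{X\in N:H(X)\le k\}$. The next statement follows at once.

COROLLARY 1.3. *Let $\beta>d+1$ and $0<\epsilon<1$. Almost surely, $N\cap B(O,(1-\epsilon)\mu k)\subset\mathcal T_O(k)$ for all large $k$. The inclusion $\mathcal T_O(k)\subset B(O,(1+\epsilon)\mu k)$ holds a.s. for all large $k$ if $\beta>2d$, and fails a.s. for infinitely many $k$ if $\beta\le 2d$.*

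The linear shape theorem was obtained in [5], Theorem 1.8, for $\beta>(C+1)d+2C$ with an unspecified $C\ge1$. Theorem 1.2 also shows that the almost sure limits stated in [5], if read over all points of $N$, cannot hold for $\beta\le2d$. The same applies to the outer inclusions stated there for $\beta\le d$. The value $2d$ is a familiar threshold for graph distances in long-range percolation; see [4].

*Method.* We do not construct regeneration times. In Section 2, we replace the conditioning of $V_X$ by repeated trials, which makes the unexplored points exactly Poisson. In Section 3, we drive two navigations with the same randomness. A long jump almost erases their pasts, so they disagree only rarely. In Section 4, we deduce limit theorems for the directed navigation. Sections 5 and 6 contain the proofs of Theorems 1.1 and 1.2. Some estimates are postponed to the Appendix.

## 2. Lazy navigation.

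2.1. *Conditional law of the point set.* Let $Z_0=X$ and $r_n=|Z_n|$. At step $n$, each $y\in N^O\cap B(O,r_n)$ is selected independently with probability $f(|y-Z_n|)$. We let $Z_{n+1}$ be the selected point of smallest norm, and $Z_{n+1}=Z_n$ if there is none. Given $N$, the first nonempty selection made at a point $Y$ has the law of $V_Y$. The successive distinct values of the *lazy navigation* $(Z_n)$ therefore form the navigation path, and we may take
$$H(X)=|\{n:Z_{n+1}\ne Z_n\}|.$$

The next lemma adapts Lemma 4.2 of [5]. It is important that the unsuccessful trials appear in the product.

LEMMA 2.1. *Given $Z_0,\dots,Z_n$, the set $N\cap B(O,r_n)$ is a PPP of intensity*
$$\lambda_n(y)=\prod_{k<n}(1-f(|y-Z_k|)).$$

PROOF. Assume the claim at time $n$. By the marking theorem, the selected and unselected points of $N\cap B(O,r_n)$ are independent PPP's, and the second has intensity $\lambda_{n+1}$. The point $Z_{n+1}$ depends only on the first and on whether $O$ is selected. Finally, $B(O,r_{n+1})$ contains no selected point. □

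2.2. *Construction from independent variables.* From here until the end of Section 5.3, we assume $\beta>d$. Let $(\Pi_n)$ be independent PPP's on $\mathbb R^d$ of finite intensity $f(|y|)dy$. Their points $y$ carry independent uniform marks $U_y\in[0,1]$. Let $(U_n^O)$ be further independent uniform variables, and let $\mathcal F_n$ be generated by all these variables with index less than $n$.

Let $\rho_n$ be any $\mathcal F_n$-measurable orthogonal matrix, called the *frame*. Put
$$p_n(y)=r_n-|Z_n+\rho_ny| .$$
A point $y\in\Pi_n$ is *alive* if $U_y\le\lambda_n(Z_n+\rho_ny)$. Let $Y_n$ be the alive point with the largest positive value of $p_n$, and $Y_n=0$ if there is none. If $U^O_n\le f(r_n)$, set instead $Y_n=-\rho_n^{-1}Z_n$. By Lemma 2.1, the recursion $Z_{n+1}=Z_n+\rho_nY_n$ produces the lazy navigation. Its progress and total progress are
$$P_n=p_n(Y_n),\qquad S_n=\sum_{k<n}P_k=R-r_n .$$

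The *directed navigation* is defined from the same $(\Pi_n)$ by the same rules, with $Z'_0=O$, the identity as frame, $y_1$ in place of $p_n(y)$, and no variables $U_n^O$. Its quantities are written $Z_n',\lambda_n',Y_n',P'_n,S'_n$.

The following bounds hold for both navigations. First,
$$\mathbb P(P_n\ge t\mid\mathcal F_n)\le \mathbb P(|Y_n|\ge t\mid\mathcal F_n)\le C_1t^{-a}.\tag{1}$$
Second, if $p_n(y)\ge t\ge0$ and $k<n$, then $Z_n+\rho_ny$ is at distance at least $t+S_n-S_k$ from $Z_k$. Hence
$$1-\lambda_n(Z_n+\rho_ny)\le\sum_{k<n}f(t+S_n-S_k).\tag{2}$$

2.3. *Lower bounds on the progress.* Set
$$u=\Lambda^4,\qquad w=\lceil u^a\Lambda^3\rceil,\qquad t_0=\Lambda^{12}.$$
Let $\ell\ge t_0$ be a power of $\Lambda$, fixed below. We define
$$\tau=\lfloor R^2\rfloor\wedge\inf\{n:r_n\le2\ell\},\qquad \tau_0=\inf\{n\ge w:P_{n-w},\dots,P_{n-1}<u\}.$$
The next lemma also applies to the directed navigation. In that case, $R$ is a free parameter and we read $r_n=\infty$. The proof is in the Appendix.

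LEMMA 2.2. (i) *On $\{n<\tau\wedge\tau_0\}$, if $p_n(y)\ge t\ge u$, then*
$$1-\lambda_n(Z_n+\rho_ny)\le C_1(w/u)t^{1-\beta}\le C_1/\Lambda .$$
*If $u\le t\le r_n/2$, the alive points with $p_n(y)\ge t$ have total intensity at least $C_0t^{-a}$.*

(ii) *W.o.p., $\tau_0>\tau$ and, for all $t\ge t_0$, each interval of length $t$ contains $S_n$ for at most $G(t)$ indices $n<\tau$. Here*
$$G(t)=\Lambda^{4a+3}t^b\quad\text{if }a\ne1,\qquad G(t)=C_1t/\ln t\quad\text{if }a=1,$$
*and $G$ does not depend on $\ell$.*

For the lazy navigation, it follows that w.o.p. $\tau\le G(R)$ and $r_\tau\le2\ell$. Summing over dyadic shells, we also get, for each fixed $s\ge0$,
$$\sum_{n<\tau}r_n^{-s}\le\Lambda^{C_1}R^{(b-s)^+}\qquad\text{w.o.p.}\tag{3}$$
The number of hops after time $\tau$ is at most one plus the number of points of $N$ with norm at most $2\ell$. Thus, w.o.p.,
$$H(X)=\sum_{n<\tau}\mathbb 1(Y_n\ne0)+O(\Lambda^{C_1}),\qquad S_\tau=R+O(\Lambda^{C_1}).\tag{4}$$

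We now measure the interaction across a long jump. On the event of Lemma 2.2(ii), if $P_j\ge t\ge t_0$, then
$$\sum_{k\le j<n<\tau}f(S_n-S_k)\le I(t):=\sum_{i\ge0}G(2^{i+1}t)^2f(2^it).\tag{5}$$
Indeed, $S_n-S_k\geq t$, and if $S_n-S_k<2^{i+1}t$, then $S_k$ and $S_n$ each lie in an interval of length $2^{i+1}t$ with endpoint $S_j$.

If $a\ne1$, then $2b<\beta$ and $I(t)\le C_1\Lambda^{8a+6}t^{2b-\beta}$. If $a=1$, then $\beta\ge2$ and $I(t)\le C_1/\ln t$. We can therefore fix $\ell$, a large power of $\Lambda$, so that
$$I(\ell)\to0\quad\text{as }R\to\infty.\tag{6}$$

## 3. Coupling of the navigation with the directed navigation.

3.1. *One step.* For $n<\tau$, define
$$\theta_n=|\rho_ne_1+Z_n/r_n|,\qquad \varepsilon_n(y)=|y|\min(2,\theta_n+|y|/r_n),$$
$$m_n=\int\min\{1,(1+|y|)(\theta_n+|y|/r_n)\}f(|y|)\,dy .$$
These quantities measure the geometric difference between the two navigations. Note that $\theta_n\le C_1m_n$. The difference between their pasts is measured by
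$$\nu_n=\operatorname{ess\,sup}\{|\lambda_n(Z_n+\rho_ny)-\lambda'_n(Z_n'+y)|:p_n(y)>0,\ y_1>0\}.$$

A point $y\in\Pi_n$ is *disputed* if $p_n(y)>0$, $y_1>0$ and $y$ is alive for exactly one navigation. The disputed points have intensity at most $\nu_nf(|y|)$. Step $n$ is a *fault* if $Y_n\ne Y_n'$ or $P_n>2P_n'$. The next lemma is proved in the Appendix.

LEMMA 3.1. *For $n<\tau$, we have $|p_n(y)-y_1|\le\varepsilon_n(y)$ and*
$$\mathbb P(n\text{ is a fault}\mid\mathcal F_n)\le C_1(\nu_n+m_n),\qquad m_n\le C_1\Lambda\big(\theta_n^b+r_n^{-\min(a,2)/2}\big),$$
$$|P_n-P_n'|\le r_n\mathbb 1(U_n^O\le f(r_n))+\sum_{y\in\Pi_n}\big(\varepsilon_n(y)+|y|\mathbb 1(y\text{ is disputed})\big).\tag{7}$$

3.2. *The whole path.* We set
$$(L,\chi)=(R^{b/2},\,b-b^2/2)\quad\text{if }a<2,\qquad (L,\chi)=(R^{2/5},\,2/5)\quad\text{if }a\ge2 .$$
Step $j$ is *realigning* if $P_j\ge L^{1/a}$. At time $0$, and just after each realigning step, we choose a frame with $\rho_ne_1=-Z_n/r_n$. At all other times, $\rho_n=\rho_{n-1}$.

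PROPOSITION 3.2. *W.o.p.,*
$$\sum_{n<\tau}\big(\mathbb 1(Y_n\ne Y_n')+\nu_n+m_n\big)\le\Lambda^{C_1}R^\chi .$$

PROOF. All bounds below hold w.o.p. We use Lemma 2.2 for both navigations, and Lemma A.1 to compare sums with their compensators.

*Step* 1: *Geometry.* While $r_n\ge2L^{1/a}$, a step is realigning with conditional probability at least $C_0/L$. At most $G(2L^{1/a})\le\Lambda^{C_1}L$ steps have $r_n<2L^{1/a}$. Hence each $n<\tau$ is within $\Lambda^{C_1}L$ steps of the last choice of frame.

Step $k$ moves the unit vector $Z_k/r_k$ by at most $2\min(1,|Y_k|/r_k)$. By (1), this has conditional mean at most $C_1\Lambda r_k^{-b}$. Using (3), we obtain
$$\sum_{n<\tau}\theta_n\le\Lambda^{C_1}L\sum_{k<\tau}\min(1,|Y_k|/r_k)\le\Lambda^{C_1}L .$$
Lemma 3.1, Hölder's inequality and (3) now give
$$\sum_{n<\tau}m_n\le\Lambda^{C_1}\big(R^{b(1-b)}L^b+R^{b-\min(a,2)/2}\big)\le\Lambda^{C_1}R^\chi.\tag{8}$$

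By (1), the number $F'$ of realigning steps before $\tau$ is at most $\Lambda^{C_1}R^b/L$. If $a<2$, we use $I(L^{1/a}/2)\le1$. If $a\ge2$, then $(\beta-2)/a\ge1/2$, so $I(L^{1/a}/2)\le\Lambda^{C_1}L^{-1/2}$. In both cases,
$$F'I(L^{1/a}/2)\le\Lambda^{C_1}R^\chi.\tag{9}$$

*Step* 2: *Coupled and uncoupled steps.* Step $n$ is a *cut* if $P_n\ge\ell$ and $P'_n\ge\ell$. Two events of the form "the marked process $\Pi_n$ meets a given set" are positively correlated. By Lemma 2.2(i), a cut therefore has conditional probability at least $C_0\ell^{-2a}$. So any $\lceil\ell^{2a}\Lambda^3\rceil$ consecutive steps before $\tau$ contain a cut.

We declare step $0$ *uncoupled*. After an uncoupled step $n$, step $n+1$ is *coupled* if and only if $n$ is a cut. After a coupled step $n$, step $n+1$ is coupled if and only if $n$ is not a fault. The status of step $n$ is $\mathcal F_n$-measurable.

Let $F$ be the number of coupled faults before $\tau$. There are at most $F+1$ runs of uncoupled steps, and thus at most $\Lambda^{C_1}(F+1)$ uncoupled steps.

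*Step* 3: *Influence of the past.* Let $n$ be coupled, and let $j$ be the last step before $n$ that is uncoupled or realigning. Then either $j$ is an uncoupled cut, or it is a realigning step that is not a fault. In the second case, $P_j$ and $P_j'$ are both at least $L^{1/a}/2$.

The steps strictly between $j$ and $n$ are not faults, and they use the frame $\rho_n$. Hence $Z_n-Z_k=\rho_n(Z'_n-Z'_k)$ for $j<k\le n$. The factors with $k>j$ in $\lambda_n(Z_n+\rho_ny)$ and in $\lambda'_n(Z'_n+y)$ are therefore equal. Bounding the other factors as in (2), we get
$$\nu_n\le\sum_{k\le j}\big(f(S_n-S_k)+f(S'_n-S'_k)\big).$$
We group the coupled steps according to $j$ and apply (5):
$$\sum_{n<\tau\text{ coupled}}\nu_n\le2(F+1)I(\ell)+2F'I(L^{1/a}/2).\tag{10}$$

On the other hand, Lemmas 3.1 and A.1 give
$$F\le\Lambda^2+C_1\sum_{n<\tau\text{ coupled}}(\nu_n+m_n).$$
Together with (8)–(10), this yields $F\le C_1I(\ell)(F+1)+\Lambda^{C_1}R^\chi$. By (6), $F\le\Lambda^{C_1}R^\chi$. The proposition follows, since $\nu_n\le1$ at uncoupled steps. □

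The argument also compares two directed navigations.

LEMMA 3.3. *Let $R$ be an integer. Start two directed navigations at times $0$ and $R$, both driven by $(\Pi_n)$. W.o.p., their increments differ at no more than $\Lambda^{C_1}$ of the times $R\le n<2R$.*

PROOF. Repeat Steps 2 and 3 from time $R$. The frame is constant, and a fault requires a disputed point. Hence the terms $m_n$ and $F'$ are absent, and $F\le C_1I(\ell)(F+1)+\Lambda^2$. □

COROLLARY 3.4. (i) *If $a>1$, then $(S_\tau-S'_\tau)/R^{1/\min(a,2)}\to0$ in probability. If $a=1$, then $(S_\tau-S'_\tau)\Lambda/R\to0$ in probability.*

(ii) *For fixed $K\ge1$, w.o.p. $\sum_{n<\tau}|P_n\wedge K-P'_n\wedge K|\le K\Lambda^{C_1}R^\chi$.*

PROOF. For (ii), the summand is at most $K\mathbb 1(Y_n\ne Y'_n)+\sum_{y\in\Pi_n}\min(K,\varepsilon_n(y))$. Its conditional mean is thus at most $C_1K(\nu_n+m_n)$, and Lemma A.1 applies.

For (i), it suffices to bound the compensator of the right-hand side of (7). Indeed, we may stop before the compensator exceeds its bound and use Markov's inequality.

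Let $a>1$ and $a'=\min(a,2)$. The conditional mean of (7) is at most $C_1(\nu_n+\theta_n+\Lambda r_n^{1-a'})$. By (3) and Proposition 3.2, its sum is w.o.p. at most $\Lambda^{C_1}(R^\chi+R^{2-a'})$. Both exponents are smaller than $1/a'$.

Let $a=1$ and $M=R/\sqrt\Lambda$. With probability $1-O(\Lambda^{-1/2})$, all points of the $\Pi_n$ with $n<G(R)$ lie in $B(O,M)$. If the sum in (7) is restricted to this ball, the conditional mean is at most
$$C_1\Lambda(\nu_n+\theta_n+1/r_n)+C_1\ln(1+M/r_n).$$
The first term sums to at most $\Lambda^{C_1}R^{1/2}$. A shell $r\le r_n<2r$ contains at most $C_1r/\ln r$ steps. So the second term sums to at most $C_1(M/\Lambda)\ln\Lambda=o(R/\Lambda)$. □

## 4. Path averages for the directed navigation.

Let $P_k^*=\max(\{0\}\cup\{y_1:y\in\Pi_k\})$. These variables are i.i.d., and $\mathbb P(P^*_k>t)\sim\kappa t^{-a}$. We set
$$\eta_k=\mathbb 1(Y'_k\ne0),\qquad\delta_k=P_k^*-P_k'\ge0 .$$

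Consider an observable $\psi_k=\psi(\Pi_k,Y_k')$. Let $\psi_k^{(i)}$ be its value when the directed navigation is restarted, with an empty past, at each multiple of $2^i$. The blocks of length $2^i$ of this sequence are i.i.d., and $\psi_k^{(i)}=\psi_k$ for $k<2^i$. Put
$$E_i=\sum_{k<2^{i+1}}|\psi_k^{(i+1)}-\psi_k^{(i)}| .$$
For $p>1$, we call $\psi$ *$p$-admissible* if $\psi_0\in L^p$ and $\|E_i\|_p\le C_12^{\gamma i}$ for some $0<\gamma<1/p$. In this section, constants may depend on $\psi$. The $p$-admissible observables form a vector space.

LEMMA 4.1. *Bounded functions of $Y'_k$ are $p$-admissible for all $p$. If $a\ge1$, then $\delta$ is $p$-admissible for $p<a+1$. The observable $P^*$ is $p$-admissible for $p<a$.*

PROOF. For $P^*$, we have $E_i=0$. In the other cases, suppose that $\|\psi_k\|_{p'}\le C_1(\ln(k+2))^{C_1}$ for some $p'>p$. Then the largest $|\psi_k^{(i)}|$ or $|\psi_k^{(i+1)}|$ with $k<2^{i+1}$ has $L^{p'}$ norm at most $C_1(i+1)^{C_1}2^{i/p'}$. By Lemma 3.3, the number of nonzero terms in $E_i$ has all its norms bounded by a polynomial in $i$. Hölder's inequality then gives admissibility, with any $\gamma\in(1/p',1/p)$.

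It remains to bound the moments of $\delta_k$. If $\delta_k>t$, then $\Pi_k$ has a point with $y_1>t$ that is not alive. Take $R=k$ and $t\ge u$. On $\{k<\tau_0\}$, Lemma 2.2(i) bounds the conditional probability of this event by $C_1wt^{1-\beta-a}$. In general, (2) bounds it by $C_1kt^{-\beta-a}$. Since $k<\tau_0$ w.o.p. and $\beta\ge2$, we get $\mathbb P(\delta_k>t)\le\Lambda^{C_1}t^{-a-1}$. □

The proof of the next result is a dyadic decomposition, in the spirit of the one used by Le Gall [15] for the range of a random walk.

PROPOSITION 4.2. *Let $\psi$ be $p$-admissible and $p_0=\min(p,2)$. Then $\bar\psi^{(i)}=2^{-i}\,\mathbb E\sum_{k<2^i}\psi_k$ converges exponentially fast to a limit $\bar\psi$, and*
$$\Big\|\max_{m\le n}\Big|\sum_{k<m}(\psi_k-\bar\psi)\Big|\Big\|_p\le C_1n^{1/p_0}.\tag{11}$$
*If $p=2$, these partial sums satisfy Donsker's invariance principle, with variance*
$$\sigma_\psi^2=\lim_{i\to\infty}2^{-i}\operatorname{Var}\sum_{k<2^i}\psi_k .$$

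PROOF. We have $|\bar\psi^{(i+1)}-\bar\psi^{(i)}|\le2^{-i-1}\mathbb EE_i$, so $|\bar\psi^{(i)}-\bar\psi|\le C_12^{(\gamma-1)i}$.

Let $W_m^{(i)}=\sum_{k<m}(\psi^{(i)}_k-\bar\psi^{(i)})$, and take $n=2^J$ and $i<J$. Along the multiples of $2^{i+1}$, the difference $W^{(i+1)}-W^{(i)}$ is a centered random walk whose steps have $L^p$ norm at most $2\|E_i\|_p$. Inside each block, it moves by at most a copy of $E_i+\mathbb EE_i$. The inequalities of Doob and Burkholder give
$$\Big\|\max_{m\le n}|W^{(i+1)}_m-W^{(i)}_m|\Big\|_p\le C_1(n2^{-i})^{1/p_0}2^{\gamma i}.$$
We sum over $j\le i<J$ and use $n|\bar\psi^{(J)}-\bar\psi|\le C_1n^\gamma$. For $j\le J$, this gives
$$\Big\|\max_{m\le n}\Big|\sum_{k<m}(\psi_k-\bar\psi)-W_m^{(j)}\Big|\Big\|_p\le C_1n^{1/p_0}2^{-j(1/p_0-\gamma)}.\tag{12}$$
Since $W^{(0)}$ is a centered random walk, (11) follows.

If $p=2$, each $W^{(j)}$ is a sum of i.i.d. blocks and satisfies the invariance principle. By (12), the corresponding standard deviations form a Cauchy sequence. We let $n\to\infty$ and then $j\to\infty$ ([3], Theorem 3.2). □

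We can now define the constants:
$$q=\bar\eta,\qquad\text{and, for }a>1,\qquad v=\mathbb EP_0^*-\bar\delta,\quad\mu=v/q,\quad\zeta_k=\eta_k-P'_k/\mu .$$
Then $\bar\zeta=0$. For $a>2$, we set $\sigma^2=\sigma_\zeta^2/v$.

LEMMA 4.3. *We have $q>0$. If $a>1$, then $v>0$. If $a>2$, then $\sigma_\zeta>0$.*

PROOF. Take $R=2^i$. By Lemma 2.2(ii), w.o.p. at least $\lfloor2^i/w\rfloor$ of the first $2^i$ steps have progress at least $u$. So, for large $i$, the averages $\bar\psi^{(i)}$ are at least $i^{-C_1}$ for $\psi=\eta$ and for $\psi=P'$. They converge exponentially fast, and their limits $q$ and $v$ are therefore positive.

Let $a>2$, and suppose that $\sigma_\zeta=0$. Put $B_k=\mathbb 1(P_k^*>t)$. By the Cauchy–Schwarz inequality, $2^{-J}\operatorname{Cov}(\sum_{k<2^J}\zeta_k,\sum_{k<2^J}B_k)\to0$. Let $\Delta_i=\sum_{k<2^{i+1}}(\zeta^{(i+1)}_k-\zeta_k^{(i)})$. By the independence of the blocks, the same quantity equals
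$$\operatorname{Cov}(\zeta_0,B_0)+\sum_{i<J}2^{-i-1}\operatorname{Cov}\Big(\Delta_i,\sum_{k<2^{i+1}}B_k\Big).$$
Since $\zeta_0=\eta_0-P_0^*/\mu$, the first term is at most $-C_0t^{1-a}$ for large $t$.

Choose $p\in(a,a+1)$, and let $p'\in(1,2)$ be its conjugate exponent. Only $\eta$ and $\delta$ contribute to $\Delta_i$, so $\|\Delta_i\|_p\le C_12^{\gamma i}$ with $\gamma<1/p$. The centered sum of the $B_k$ has $L^{p'}$ norm at most $C_1(2^it^{-a})^{1/p'}$. By Hölder's inequality, the sum over $i$ is at most $C_1t^{-a+a/p}$, uniformly in $J$. This is $o(t^{1-a})$, which gives a contradiction for large $t$. □

## 5. Proof of Theorem 1.1.

Let $\beta>d$. By (4) and Proposition 3.2, w.o.p.,
$$H(X)=\sum_{n<\tau}\eta_n+O(\Lambda^{C_1}R^\chi).\tag{13}$$
We apply (11) to $\eta$, with $n=\lceil G(R)\rceil$ and $p$ arbitrarily large. Since $\chi<b$, we obtain
$$H(X)=q\tau+O(R^{b-C_0})\qquad\text{w.o.p.}\tag{14}$$

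We will use the functional limit theorem for i.i.d. variables with tail asymptotic to $\kappa t^{-a}$ ([16], Section 4.5). With $T_n=\sum_{k<n}P_k^*$, it states that as $t\to\infty$, in the Skorokhod space:

- if $a=2$, then $(T_{\lfloor xt\rfloor}-xt\,\mathbb EP_0^*)/\sqrt{t\ln t}$ converges to a Brownian motion of variance $\kappa$;
- if $1<a<2$, then $(T_{\lfloor xt\rfloor}-xt\,\mathbb EP_0^*)/t^{1/a}$ converges to a Lévy process $\mathcal S_x$ with $\mathbb Ee^{-s\mathcal S_1}=\exp(\kappa|\Gamma(1-a)|s^a)$;
- if $a=1$, then $(T_{\lfloor xt\rfloor}-xt\,\mathbb E[P_0^*\wedge t])/t$ converges to a Lévy process $\mathcal S_x$ with $\mathbb Ee^{-s\mathcal S_1}=\exp(\kappa s(\ln s+\gamma_E))$, where $\gamma_E$ is Euler's constant.

These limits are a.s. continuous at any fixed time. We may therefore evaluate the processes at a random time that converges in probability to a constant.

5.1. *The case $\beta>d+1$.* By (4), (13) and Corollary 3.4(i),
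$$H(X)-R/\mu=\sum_{n<\tau}\zeta_n+o(R^{1/\min(a,2)})\qquad\text{in probability}.$$
Moreover, $S'_\tau/R\to1$ and $S'_n/n\to v$ in probability. As $S'$ is nondecreasing, $\tau/R\to1/v$ in probability.

If $a>2$, then $\zeta$ is 2-admissible, and Proposition 4.2 gives statement 1. If $1<a\le2$, we write
$$\zeta_n=(\eta_n-q)+\frac{\delta_n-\bar\delta}{\mu}-\frac{P_n^*-\mathbb EP_0^*}{\mu}.$$
By (11) with $p=2$, the first two terms contribute $O(\sqrt R)$ in probability. The last term gives statements 2 and 3, since $v=q\mu$.

5.2. *The case $\beta=d+1$.* Let $v(t)=\mathbb E[P_0^*\wedge t]-\bar\delta\sim\kappa\ln t$. Choose $t_R\sim R/(\kappa\Lambda)$ such that $t_Rv(t_R)=R$. By (11) for $\delta$ with $p=3/2$,
$$\mathcal S^R_x:=\frac{S'_{\lfloor xt_R\rfloor}-xt_Rv(t_R)}{t_R}\Rightarrow\mathcal S_x .$$
By (4) and Corollary 3.4(i), $S'_\tau=R+o(t_R)$ in probability. Equivalently,
$$\frac{v(t_R)}{t_R}(\tau-t_R)=-\mathcal S^R_{\tau/t_R}+o(1).$$
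Since $\tau\le G(R)\le C_1t_R$ w.o.p., the right-hand side is tight. Hence $\tau/t_R\to1$ in probability, and the right-hand side converges in law to $-\mathcal S_1$. By (14),
$$\frac{\kappa\Lambda^2}{qR}(H(X)-qt_R)\Rightarrow-\frac{\mathcal S_1}{\kappa}.$$
The limit has Laplace transform $s^se^{s(\gamma_E-\ln\kappa)}$. Shifting $qt_R$ by a constant multiple of $R/\Lambda^2$ gives statement 4.

5.3. *The case $d<\beta<d+1$.* Let $T=\tau\wedge\tau_0$, so that $T=\tau$ w.o.p. Fix $x\in(0,1)$. On $\{n<T\}$, we have $r_n>2\ell$, and Lemma 2.2(i) shows that $\lambda_n\to1$ uniformly on $B(O,xr_n)$. Hence, uniformly on this event,
$$r_n^a\,\mathbb P(r_{n+1}<xr_n\mid\mathcal F_n)\to c\int_{B(O,x)}|e_1-y|^{-\beta}dy .$$
By (1), the left-hand side is at most $C_1(1-x)^{-a}$, which is integrable. Integrating against $sx^{s-1}dx$, we get, uniformly on $\{n<T\}$,
$$\mathbb E(r_n^s-r_{n+1}^s\mid\mathcal F_n)=(\Phi(s)+o(1))\,r_n^{s-a}.\tag{15}$$

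Let $A_j(s)=\mathbb E\sum_{n<T}\binom{n+j}{j}r_n^s$ for $j\ge0$, and $A_{-1}(s)=R^s$. We multiply (15) by $\binom{n+j}j$ and sum by parts:
$$(\Phi(s)+o(1))A_j(s-a)=A_{j-1}(s)-\mathbb E\Big[\binom{T-1+j}{j}r_T^s\Big].$$
W.o.p., $T\le G(R)$ and $r_T\le2\ell$, while $T\le R^2$ and $r_T\le R$ always. The last term is therefore $O(\Lambda^{C_1}R^{ja})$. Taking $s=(k-j)a$ for $j=0,\dots,k-1$ in turn, we find
$$\mathbb E\binom{T+k-1}{k}=A_{k-1}(0)\sim\frac{R^{ka}}{\Phi(a)\cdots\Phi(ka)} .$$
So all moments of $T/R^a$ converge. The $k$th limit is at most $k!\,\Phi(a)^{-k}$, and these limits determine a unique law. Statement 5 follows from (14).

5.4. *Reduction to a Markov chain for $\beta\le d$.* Let $(\hat r_n)$ be the nonincreasing Markov chain with $\hat r_0=R$ and, for $0\le x<r$,
$$\mathbb P(\hat r_{n+1}>x\mid\hat r_n=r)=(1-f(r))\exp\Big(-\int_{B(O,x)}f(|y-re_1|)\,dy\Big).\tag{16}$$
It describes the radius of the lazy navigation when $\lambda_n$ is replaced by 1. Put $\hat\tau(x)=\inf\{n:\hat r_n\le x\}$ and $\hat\tau=\hat\tau(1)$.

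From any $r\ge1$, the chain goes below $r/2$ in one step with probability at least $C_0$. Its mean time in any interval $[r,2r]$ with $r\ge1$ is thus at most $C_1$.

LEMMA 5.1. *There is a coupling with the following property. For each $x\ge1$, with probability at least $1-C_1x^{-C_0}$, we have $r_n=\hat r_n<r_{n-1}$ for all $1\le n\le\hat\tau(x)$. If $\beta<d$, then on the same event $1-\lambda_n\le C_1r_{n-1}^{-\beta}$ on $B(O,r_n)$ for these $n$. In particular, $H(X)-\hat\tau$ is tight.*

PROOF. By Lemma 2.1, a step of $Z$ is obtained from a step of the chain by keeping each candidate $y\ne O$ with probability $\lambda_n(y)$. Let $g(r)=r/2$ if $\beta<d$, and $g(r)=r^{3/4}$ if $\beta=d$. We stop the coupling when the progress of the chain is less than $g(r_n)$, or when its chosen point is not kept.

The first event has conditional probability at most $C_1r_n^{-C_0}$. For $\beta<d$, this is clear from (16). For $\beta=d$, consider the balls of radius $4^ig(r)$ centered at $(r-2\cdot4^ig(r))e_1$, for $2\cdot4^ig(r)\le r$. They are disjoint and lie in $B(O,r-g(r))$. For large $r$, there are at least $C_0\ln r$ of them, and each contributes at least $C_0$ to the integral in (16).

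Before the coupling stops, $1-\lambda_n\le\sum_{k<n}f(g(r_k))$ on $B(O,r_n)$. If $\beta<d$, this is at most $C_1r_{n-1}^{-\beta}$. If $\beta=d$, each interval $[r,2r)$ contains at most $r^{1/4}+1$ of the $r_k$, so the sum is at most $C_1r_{n-1}^{-1/2}$.

Hence the coupling stops at step $n$ with conditional probability at most $C_1\hat r_n^{-C_0}$. Summing over dyadic intervals above $x$ gives the first claims. Finally, $\mathbb E(\hat\tau-\hat\tau(x))\le C_1(1+\ln x)$, and at most $1+|N\cap\overline{B(O,x)}|$ hops are made from radii at most $x$. This proves tightness. □

In the next two paragraphs, $s_n=\max(\ln\hat r_n,0)$. This chain is absorbed at 0 at time $\hat\tau$.

5.5. *The case $\beta=d$.* Let $D_s$ be the decrease of $(s_n)$ in one step from $s$. By (16), $\mathbb P(D_s\ge t)\le C_1e^{-dt}$, and $D_s\Rightarrow D$ as $s\to\infty$. Let $h(s)$ be the mean of $\hat\tau$ when $s_0=s$. Then
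$$h(s)=1+\mathbb Eh(s-D_s),\qquad s>0 .$$
The right-hand side of (16) is nondecreasing in $r$, so the chain is stochastically monotone. Thus $h$ is nondecreasing. By the strong Markov property, $h(s)-h(s-t)\le C_1(1+t)$ for $0\le t\le s$.

We claim that, locally uniformly in $t$,
$$h(s+t)-h(s)\to t/\tilde\mu\qquad\text{as }s\to\infty.\tag{17}$$
The argument follows Feller's proof of the renewal theorem ([9], Chapter XI). Let $U$ be a subsequential limit of the left-hand side, given by Helly's theorem. Since $D$ has no atoms, $U(t)=1+\mathbb EU(t-D)$ at all continuity points of $U$. The right-hand side is continuous in $t$, so the monotone function $U$ is continuous.

For each $x$, the function $\varphi=U(\cdot+x)-U$ is bounded and continuous, and satisfies $\varphi(t)=\mathbb E\varphi(t-D)$. As $D$ is nonlattice, the Choquet–Deny theorem says that $\varphi$ is constant. So $U$ is linear, and its slope is $1/\tilde\mu$. This proves (17).

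Set $M_R=h(\Lambda)$. By (17), $M_R\sim\Lambda/\tilde\mu$. Moreover,
$$\hat\tau-M_R=\sum_{n<\hat\tau}\big(1+h(s_{n+1})-h(s_n)\big)$$
is a sum of martingale differences with bounded conditional third moments. In particular, $\operatorname{Var}\hat\tau\le C_1\Lambda$, and $\hat\tau/\Lambda\to1/\tilde\mu$ in probability.

By (17), the conditional variance of the $n$th term tends to $\operatorname{Var}(D)/\tilde\mu^2$ as $s_n\to\infty$. The mean time spent in $(0,K]$ is at most $C_1(1+K)$. So the sum of the conditional variances, divided by $\Lambda$, tends in probability to $\operatorname{Var}(D)/\tilde\mu^3$. The martingale central limit theorem ([13], Corollary 3.1) and Lemma 5.1 give statement 6.

5.6. *The case $\beta<d$.*

*Step* 1: *Tightness.* Let $\alpha=\beta/d$ and $Q_n=s_{n+1}-\alpha s_n$. By (16), for $t\ge1$ and conditionally on any value of $s_n$,
$$\mathbb P(Q_n>t)\le\exp(-C_0e^{dt}),\qquad\mathbb P(Q_n\le-t)\le C_1e^{-dt}.$$
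For the second bound, note that $Q_n\ge-\alpha s_n$, and that $f(\hat r_n)\le C_1e^{-dt}$ when $t\le\alpha s_n$. Since $\alpha^n\Lambda=\alpha^{n-k_R}$, we have
$$s_n-\alpha^{n-k_R}=\sum_{i<n}\alpha^iQ_{n-1-i},\qquad\mathbb E|s_n-\alpha^{n-k_R}|\le C_1.\tag{18}$$
Therefore $\mathbb P(\hat\tau\le\lfloor k_R\rfloor-m)\le C_1\alpha^m$. Also, $\mathbb E(\hat\tau-\lceil k_R\rceil)^+\le C_1(1+\mathbb Es_{\lceil k_R\rceil})\le C_1$. By Lemma 5.1, $H(X)-\lfloor k_R\rfloor$ is tight.

*Step* 2: *Matching two radii.* Take two sequences $R,\tilde R\to\infty$ such that the fractional parts of $k_R$ and $k_{\tilde R}$ differ by $o(1)$. A tilde will refer to the second sequence. Let $n=\lfloor k_R\rfloor-m$ and $\tilde n=\lfloor k_{\tilde R}\rfloor-m$. We let $m\to\infty$ so slowly that $n,\tilde n\to\infty$ and $\alpha^{n-k_R}-\alpha^{\tilde n-k_{\tilde R}}\to0$. By (18), $s_n\to\infty$ in probability.

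As $s_j\to\infty$, the conditional density of $Q_j$ converges pointwise to the density of the law with tail $\exp(-c\pi_de^{dt})$. By Scheffé's lemma, this convergence holds in total variation. The sum in (18) thus converges in law, to a limit that is the same for both sequences.

The term $Q_{n-1}$ is asymptotically independent of the other terms and has a limiting density. So the sum in (18) also converges in total variation, to an absolutely continuous law. By Lemma 5.1, the total variation distance between the laws of $r_n$ and $\tilde r_{\tilde n}$ tends to 0.

*Step* 3: *Restart.* Condition on $Z_0,\dots,Z_n$. With probability tending to 1, the first $n$ trials are successful and $1-\lambda_n\le C_1r_{n-1}^{-\beta}$ on $B(O,r_n)$. We complete $N\cap B(O,r_n)$ to a PPP of intensity 1 by adding independent points.

Let $B=B(O,r_n^\alpha\ln r_n)$. The mean number of added points in $B$ is at most $C_1(\ln r_n)^d(r_n/r_{n-1})^\beta$. This tends to 0 in probability, because $s_n=\alpha s_{n-1}+Q_{n-1}$. By (16), the first trial from $Z_n$ in the completed set lands in $B$ with probability tending to 1. When it does so and $B$ has no added point, the two navigations from $Z_n$ coincide.

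Up to $o(1)$ in total variation, $H(X)-n$ is therefore the number of hops of a new navigation started at radius $r_n$. By Step 2, the laws of $H(X)-\lfloor k_R\rfloor$ and $H(\tilde X)-\lfloor k_{\tilde R}\rfloor$ are at total variation distance $o(1)$. With Step 1, this proves statement 7. □

## 6. Shape of the navigation tree and proof of Theorem 1.2.

By the Slivnyak–Campbell formula, a property of the path from $X$ that holds w.o.p. holds a.s. for all but finitely many $X\in N$.

6.1. *Upper bound for $\beta>d+1$.* Let $v_K$ be the limit $\bar\psi$ for $\psi_k=P_k'\wedge K$. Then $0\le v-v_K\le\mathbb E(P_0^*-K)^+$, so $v_K\to v$. By (11) and Corollary 3.4(ii), for fixed $K$,
$$\sum_{n<\tau}P_n\wedge K=v_K\tau+O(R^{3/4})\qquad\text{w.o.p.}\tag{19}$$
The left-hand side is at most $R$. By (14), for each $\epsilon>0$, w.o.p. $H(X)\le(1+\epsilon)R/\mu$. Hence $\limsup H(X)/|X|\le1/\mu$ a.s.

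By Theorem 1.1, the mean number of points $X\in N\cap B(O,r)$ with $H(X)<(1-\epsilon)|X|/\mu$ is $o(r^d)$. By Fatou's lemma, a.s. infinitely many points of $N$ do not satisfy this inequality. The limsup is therefore equal to $1/\mu$.

6.2. *Lower bound for $\beta>2d$.* Here $a>d\ge1$. Choose $\gamma\in(0,1)$ such that $(1-\gamma)a>d$, and let $t_j=2^{j(1-\gamma)}$.

Consider a point $Y$ with $t_j\le|Y|\le2^{j+1}$. By Lemma 2.2(ii), the lazy navigation started at $Y$ moves within $w$ trials w.o.p. By (1),
$$\mathbb P(|Y|-|\mathcal A(Y)|>t_j)\le j^{C_1}t_j^{-a}$$
for large $j$. The series $\sum_j2^{jd}j^{C_1}t_j^{-a}$ converges. So a.s., for all large $j$, no point of $N\cap B(O,2^{j+1})$ has progress larger than $t_j$. In particular, for all but finitely many $X\in N$, each hop of the path from $X$ has progress at most $|X|^{1-\gamma}$.

We apply Lemma A.1 to $\min(1,R^{\gamma-1}(P_n-K)^+)$. By (1), w.o.p., either some $P_n$ exceeds $R^{1-\gamma}$ or
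$$\sum_{n<\tau}(P_n-K)^+\le C_1K^{1-a}\tau+\Lambda^2R^{1-\gamma}.$$
In the second case, (4) and (19) give $R\le(v+C_1K^{1-a})\tau+o(R)$. Taking $K$ large and using (14), we obtain $\liminf H(X)/|X|\ge1/\mu$ a.s.

6.3. *Exceptional points for $\beta\le2d$.* If $\beta\le d$, then $\sum_{X\in N}f(|X|)=\infty$ a.s. The conditioning can only increase the probability that $O\in V_X$. Hence $H(X)=1$ for infinitely many $X\in N$.

Let $d<\beta\le2d$. Set $\epsilon_j=j^{-1/d}$ if $a\ge1$, and $\epsilon_j=2^{-j(2d-\beta)/d}$ if $a<1$. Consider the event that some $X\in N$ with $2^j\le|X|<2^{j+1}$ satisfies $|\mathcal A(X)|<\epsilon_j2^j$. Given $N$, these events are independent. Counting pairs of points, we see that a.s., for large $j$, the $j$th event has conditional probability at least
$$1-\exp\big(-C_0\epsilon_j^d2^{j(2d-\beta)}\big).$$
These probabilities are not summable, so infinitely many of the events occur.

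By Section 6.1 and Lemma 2.2(ii), a.s. all but finitely many $Y\in N$ satisfy $H(Y)\le C_1s(|Y|)$ if $a\ge1$, and $H(Y)\le|Y|^a(\ln|Y|)^{C_1}$ if $a<1$. For the points $X$ found above, $H(X)=1+H(\mathcal A(X))=o(s(|X|))$. □

## APPENDIX

**A.1. Proof of Lemma 2.2.**

*Statement* (i). For $k\le n<\tau_0$, we have $S_n-S_k\ge u\lfloor(n-k)/w\rfloor$. Since $\beta>1$ and $t\ge u$, (2) gives
$$1-\lambda_n(Z_n+\rho_ny)\le w\sum_{i\ge0}f(t+iu)\le C_1(w/u)t^{1-\beta}\le C_1\Lambda^{3-4d}.$$
Consider the ball of radius $t$ whose center is at distance $2t$ from $Z_n$, toward $O$ (or in direction $e_1$, in the directed case). Its points have progress at least $t$ and are within $3t$ of $Z_n$. Its alive points have total intensity at least $\pi_dt^df(3t)/2\ge C_0t^{-a}$.

*Statement* (ii). Before $\tau\wedge\tau_0$, each step has progress at least $u$ with conditional probability at least $C_0u^{-a}$. By Lemma A.1 and a union bound over the starting time, $\tau_0>\tau$ w.o.p.

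Fix $t\ge t_0$ and let $s=t/\Lambda^2$. If $n<\tau\wedge\tau_0$ and $r_n\ge t$, then by (i),
$$\mathbb E(P_n\wedge s\mid\mathcal F_n)\ge J:=C_0\int_u^sx^{-a}dx .$$
We apply Lemma A.1 to $(P_n\wedge s)/s$ from each starting time $k\le R^2$. W.o.p., whenever the steps $k,\dots,k+m-1$ are of this type and $S_{k+m}-S_k\le t$, we have
$$mJ/s\le2t/s+2\Lambda^2,\qquad\text{that is,}\qquad m\le4t/J .$$
Since $s/u\ge\sqrt t$, the bound $4t/J+1$ is at most $C_1\Lambda^2t^a$ if $a<1$, at most $C_1t/\ln t$ if $a=1$, and at most $C_1\Lambda^{4(a-1)}t$ if $a>1$.

A union bound gives this for all $t=2^it_0\le R^{3/b}$. For larger $t$, the claim is trivial because $\tau\le R^2$. For the lazy navigation, it remains to count the steps with $2\ell<r_n<t$. We split them into shells $t'\le r_n<2t'$ with $t'=2^it_0$, and apply the bound with $t'$ in place of $t$. The resulting sum is dominated by a geometric series, so it changes the estimate by a constant factor only. The same is true when passing from dyadic to general $t$. □

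**A.2. Proof of Lemma 3.1.** For a unit vector $e$ and $z\in\mathbb R^d$,
$$r-\langle z,e\rangle\le|re-z|\le r-\langle z,e\rangle+|z|^2/(2r).$$
With $e=-Z_n/r_n$ and $z=\rho_ny$, this gives $|p_n(y)-y_1|\le\theta_n|y|+|y|^2/r_n$. Also, $|p_n(y)-y_1|\le2|y|$. This proves the first claim.

A fault requires one of the following events:

- $U_n^O\le f(r_n)$;
- some $y\in\Pi_n$ satisfies $|y_1|\le\varepsilon_n(y)$;
- two distinct points $y,z\in\Pi_n$ satisfy $|y_1-z_1|\le2\varepsilon_n(y)$;
- some point of $\Pi_n$ is disputed.

Indeed, if none of them occurs, the two navigations have the same alive points with positive progress. They rank these points in the same order, and $p_n(y)<2y_1$ for each of them.

The first event has conditional probability $f(r_n)\le C_1r_n^{-a}\le C_1m_n$. By rotation invariance, the second has conditional probability at most $C_1\int\min(1,\theta_n+|y|/r_n)f(|y|)dy$. The first marginal of $f(|z|)dz$ has finite mass and a bounded density. So the third has conditional probability at most $C_1\int\min(1,\varepsilon_n(y))f(|y|)dy$. Both bounds are at most $C_1m_n$. The fourth event has conditional probability at most $C_1\nu_n$.

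To bound $m_n$, put $\theta=\theta_n+1/r_n\ge1/R$. Then
$$m_n\le\int\big[\min(1,(1+|y|)\theta)+\min(1,|y|^2/r_n)\big]f(|y|)\,dy\le C_1\Lambda\big(\theta^b+r_n^{-\min(a,2)/2}\big),$$
and it remains to note that $b\ge\min(a,2)/2$.

Finally, $P_n$ is the maximum of $r_n\mathbb 1(U_n^O\le f(r_n))$ and of the terms $p_n(y)^+\mathbb 1(y\text{ is alive})$, $y\in\Pi_n$. Similarly, $P_n'$ is the maximum of 0 and of the corresponding terms with $y_1^+$. The two terms attached to $y$ differ by at most $\varepsilon_n(y)$ if $y$ is not disputed, and by at most $|y|$ if it is. This gives (7). □

**A.3. A tail inequality.** The following standard bound is always used with $s=\Lambda^2$.

LEMMA A.1. *Let $x_n\in[0,1]$ be $\mathcal F_{n+1}$-measurable, and let $\bar x_n=\mathbb E(x_n\mid\mathcal F_n)$. With probability at least $1-2e^{-s}$, for all $n$,*
$$\sum_{k<n}x_k\le2\sum_{k<n}\bar x_k+s\qquad\text{and}\qquad\sum_{k<n}\bar x_k\le2\sum_{k<n}x_k+2s .$$

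PROOF. On $[0,1]$, we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Hence $\exp\sum_{k<n}(x_k-2\bar x_k)$ and $\exp\sum_{k<n}(\bar x_k/2-x_k)$ are positive supermartingales started at 1. The maximal inequality gives the claim. □
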